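# Dynamical atomic charges in finite insulators: the case of clusters of arbitrary shape

Claude

*Autonomous unpublished manuscript*

## Abstract

The atomic polar tensors of a large insulating cluster are related to the Born effective charges of the crystal, starting from the self-consistent Schrödinger equation in the Hartree approximation. The cluster may have facets, edges, corners and cavities, and the only assumption on its electronic structure is a gap. The tensor of each interior atom is shown to equal its Born charge times a matrix fixed by the shape and the optical dielectric tensor. For a cluster of diameter of order $L$ the error is $O(\ln L/L)$, which is optimal up to the logarithm. The formula of Ghosez, Michenaud and Gonze for ellipsoids, obtained by assuming macroscopic electrostatics, follows as a special case. In isotropic crystals the Szigeti charge is the smallest mean charge allowed by any shape, while individual atoms can fall below the Callen charge.

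## I. Introduction

Two quantities describe the dipole produced by moving an atom: the atomic polar tensor $Z$ in a molecule, and the Born effective charge $Z^*$ in a crystal. Because the Coulomb interaction is long-ranged, the first does not tend to the second when the molecule grows. Ghosez, Michenaud and Gonze [1] gave a unified treatment of the two. For an ellipsoid with depolarization tensor $n$ and optical dielectric tensor $\epsilon$, they found

$$Z=Z^*\,[1+n(\epsilon-1)]^{-1}. \tag{1}$$

The Born, Callen and Szigeti charges then appear as particular geometries. Their argument assumes that the cluster behaves as a homogeneous dielectric. It needs a uniform internal field and gives no estimate of the error.

Later microscopic work has treated parts of the problem. In the Hartree (reduced Hartree–Fock) model, Catto, Le Bris and Lions established the thermodynamic limit of the ground state [2]. Cancès and Lewin derived the macroscopic Poisson equation, as a weak limit, for a spread-out charge in an *infinite* crystal [3]. Cancès, Levitt and Thomas analyzed the long-range force constants of that crystal [4]. Bounded bodies have been treated with a prescribed charge distribution [5], and numerically with point dipoles [6]. Size and depolarization effects also arise in first-principles work on chains [7] and perovskite clusters [8]. To our knowledge, the dynamical charge of an individual atom has not been derived for a self-consistent quantum body with a surface.

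Here we give that derivation, for any Lipschitz shape and with a rate. The interior of the cluster is not assumed to resemble the bulk; this is deduced from the gap. Several tools come from homogenization theory: correctors [9], interior estimates [10], lattice differences [11] and duality [12].

Section II defines the charges and states the result. Section III describes the microscopic response, and Section IV the ground state below the surface. Section V completes the proof. Section VI examines the dependence on shape.

## II. The concept of dynamical charge in a cluster

### A. The model

We set $e=\hbar^2/2m_e=1$. The crystal has ionic density $m_0=\sum_s m_s$. Ion $s$ has position $R_s$, belongs to a sublattice $\kappa$, and has a smooth, nonnegative, compactly supported profile $m_s$. The periodic self-consistent potential and electron density are $V_0$ and $\rho_0$, and $H_0=-\Delta+V_0$ is insulating.

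Let $\Omega$ be a bounded open set with Lipschitz boundary. Put $\Omega_L=L\Omega$, and let $d(x)$ be the distance from $x$ to $\partial\Omega_L$. A neutral cluster with smooth ionic density $m$ is described by

$$H=-\Delta+V,\quad V=(\rho-m)*|x|^{-1},\quad \rho(x)=2\,\mathbf 1_{(-\infty,\mu)}(H)(x,x),\quad \int\rho=\int m. \tag{2}$$

We choose the additive constant in $V_0$ so that the crystal has the same Fermi level $\mu$. Two assumptions are made, with $M,\ell,g>0$ independent of $L$.

- **(H1)** $0\le m\le M$ and $|m-m_0\mathbf 1_{\Omega_L}|\le Me^{-d/\ell}$.
- **(H2)** Neither $H$ nor $H_0$ has spectrum in $(\mu-g,\mu+g)$.

Thus the surface may be reconstructed or passivated in any way that leaves the cluster insulating. Appendix C shows that these assumptions can be met for every shape.

### B. Charges as microscopic fields

Let $\chi$ be the independent-electron response of the cluster, $\delta\rho=\chi\,\delta V$. Let $\dot H^1$ be the space of functions in $L^6$ with gradient in $L^2$. A unit field applied along $\beta$ produces the screened potential $W_\beta$ given by

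$$(\Delta+4\pi\chi)W_\beta=0,\qquad W_\beta-x_\beta\in\dot H^1. \tag{3}$$

Moving ion $s$ along $\alpha$ gives $\delta m=-\partial_\alpha m_s$ and $(\Delta+4\pi\chi)\delta V=4\pi\delta m$. Since $\chi$ is symmetric, $\int(W_\beta-x_\beta)\delta m=-\int x_\beta\,\chi\delta V$. The change of dipole, $\int x_\beta(\delta m-\chi\delta V)$, is therefore

$$Z_{s,\alpha\beta}=\int m_s\,\partial_\alpha W_\beta. \tag{4}$$

This is the known relation between the polar tensor and the field at the nucleus [13].

In the crystal, with response $\chi_0$, the solution at unit *macroscopic* field is $x_j+w_j$, with $w_j$ periodic. Write $E_j=e_j+\nabla w_j$. The Born charge, expressed as a force per unit macroscopic field [14], is

$$Z^*_{\kappa,\alpha j}=\int m_s\,(E_j)_\alpha. \tag{5}$$

### C. General result

Let $\sigma=\epsilon$ inside the body and $\sigma=1$ outside, with $\epsilon$ defined in Section III B. At unit scale, consider the classical problem

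$$\operatorname{div}(\sigma\nabla\varphi_\beta)=0,\qquad \varphi_\beta-y_\beta\in\dot H^1,\qquad A_{j\beta}(y)=\partial_j\varphi_\beta(y). \tag{6}$$

**Theorem.** *Assume (H1) and (H2). For each compact $K\subset\Omega$, all large $L$, and every ion with $R_s\in LK$,*

$$\big|Z_s-Z^*_\kappa A(R_s/L)\big|\le C_K\,\frac{\ln L}{L}. \tag{7}$$

*Moreover, summing over all ions deeper than a fixed microscopic distance,*

$$\frac1{L^3}\sum_s\big|Z_s-Z^*_\kappa A(R_s/L)\big|^2\le\frac CL. \tag{8}$$

*The constants depend only on the crystal, $\Omega$, $M$, $\ell$, $g$ and, in (7), on $K$.*

Below, $\lesssim$ hides such constants, and $c,C>0$ may change from line to line. We write $\|f\|$ for the $L^2$ norm on $\mathbb R^3$, and $\|f\|_r$ for the $L^2$ norm on the ball $B_r$ about the point under discussion. We also use the local norm

$$[f](x)^2=\int|f(y)|^2(1+|x-y|)^{-20}\,dy.$$

Splitting this integral gives, for $r\ge1$ and $2\le p\le\infty$,

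$$\|[f]\|_r\lesssim\|f\|_{2r}+r^{-7}\|f\|_{L^p(\mathbb R^3)}. \tag{9}$$

## III. The microscopic dielectric response

### A. The response kernel

Call a real potential *admissible* if it is bounded by a fixed constant and its Hamiltonian has no spectrum within $g/4$ of $\mu$. By Appendix A, $V$ and $V_0$ are admissible.

Take a contour around the occupied spectrum, crossing the real axis at $\mu$. On it, the resolvent $G_z=(z-H)^{-1}$ of any admissible potential obeys the Combes–Thomas bound [15]

$$|G_z(x,y)|\lesssim e^{-c|x-y|}/|x-y|.$$

For two admissible potentials, the resolvent identity gives the exact relation

$$\rho_1-\rho_2=\chi_{12}(V_1-V_2),\qquad \chi_{12}(x,y)=\frac1{\pi i}\oint G^1_z(x,y)\,G^2_z(x,y)\,dz. \tag{10}$$

The linear response is $\chi_1=\chi_{11}$. These kernels have four properties.

**(a)** $\chi_{12}$ is real and symmetric, and $|\chi_{12}(x,y)|\le\omega(x-y)$, where $\omega(h)=Ce^{-c|h|}/|h|^2$.

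**(b)** $\chi_{12}\le0$ as an operator. Indeed, with spectral measures $\Pi_1,\Pi_2$ and real $f\in C_c^\infty$,

$$\int f\chi_{12}f=2\iint\frac{\mathbf 1_{\lambda_1<\mu}-\mathbf 1_{\lambda_2<\mu}}{\lambda_1-\lambda_2}\operatorname{Tr}\big(f\,d\Pi_1(\lambda_1)\,f\,d\Pi_2(\lambda_2)\big)\le0.$$

**(c)** $\int\chi_1(x,y)\,dy=0$, because $\oint G_z^2\,dz=0$.

**(d)** With $\langle f\rangle_x^2=\int|f(y)|^2e^{-c|x-y|}dy$,

$$|\chi_1-\chi_2|(x,y)\le\langle V_1-V_2\rangle_x\,\omega(x-y),\qquad\|\rho_1-\rho_2\|_1\lesssim\langle V_1-V_2\rangle_x.$$

For the first bound in (d), write $G^1-G^2=G^1(V_1-V_2)G^2$. Then use Cauchy–Schwarz and

$$\frac1{|x-x'||x'-y|}\le\frac1{|x-y|}\Big(\frac1{|x-x'|}+\frac1{|x'-y|}\Big).$$

The second bound follows from (10) and (a). If $\bar f_x$ is the mean of $f$ on $B_1(x)$, Poincaré's inequality gives $\langle f-\bar f_x\rangle_x\lesssim[\nabla f](x)$.

By (a) and (c), $-\int v\chi u=\frac12\iint\chi(x,y)\,(u(y)-u(x))(v(y)-v(x))$. Writing the difference of $v$ as a line integral gives $\chi u=\operatorname{div}P[u]$, with the microscopic polarization

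$$P[u](x)=\frac12\int d^3h\int_0^1dt\;h\,\chi(x-th,x-th+h)\,\big(u(x-th+h)-u(x-th)\big). \tag{11}$$

Doing the same for $u$ gives $|P[u]|\le\nu*|\nabla u|$. Here and below, $\nu$ is a finite positive measure with an exponential moment, independent of $L$, which may change from line to line.

We set $\mathcal D[u]=\nabla u+4\pi P[u]$. On $\dot H^1$, the form $\int\mathcal D[u]\cdot\nabla v$ is symmetric and bounded. By (b), it is at least $\|\nabla u\|^2$ when $v=u$. The Lax–Milgram lemma therefore gives existence and uniqueness for the screened problems used here.

### B. The periodic crystal

For the crystal, the line-integral form of (11) defines a periodic operator $\mathcal A$ on vector fields, with $\mathcal D_0[u]=\mathcal A\nabla u$. For bounded $E$ and scalar $q$ it satisfies

$$|\mathcal A(qE)-q\,\mathcal AE|\lesssim\nu*|\nabla q|. \tag{12}$$

The functions $w_j$ solve $\operatorname{div}\mathcal AE_j=0$, and $\epsilon e_j$ is the cell average of $\mathcal AE_j$. Since $w_j\in H^1_{\rm loc}\subset L^6_{\rm loc}$, the equation gives $\Delta w_j\in L^6_{\rm loc}$. Hence $w_j$ and $E_j$ are bounded.

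Because $\mathcal AE_j$ is divergence-free, $\epsilon_{ij}$ is the average of $E_i\cdot\mathcal AE_j$, and so is symmetric. Let $U=\xi\cdot(x+w)$ and let $\gamma_0$ be the occupied projector. Evaluating (10) by residues gives the variational form of the Adler–Wiser tensor [16]:

$$\xi\cdot(\epsilon-1)\xi=\overline{|\nabla(\xi\cdot w)|^2}+16\pi\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\sum_{v,c}\frac{\big|\langle ck|[U,\gamma_0]|vk\rangle\big|^2}{E_{ck}-E_{vk}}.$$

This vanishes only if $\xi\cdot(x-y)\gamma_0(x,y)\equiv0$. That is impossible for $\xi\ne0$, since $\gamma_0$ has a nonzero continuous kernel. Thus $\epsilon>1$.

### C. Two interior estimates

**Lemma 1.** *If $(\Delta+4\pi\chi_{12})u=\operatorname{div}F$ in $B_{2r}$, with $r\ge1$, then*

$$\|\nabla u\|_r\lesssim r^{-1}\|[u]\|_{2r}+\|F\|_{2r}.$$

*Proof.* Let $\eta$ be a cutoff equal to 1 on $B_r$ and supported in $B_{2r}$. Testing with $\eta^2u$ gives

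$$\|\nabla(\eta u)\|^2-4\pi\!\int\!\eta u\,\chi_{12}(\eta u)=\|u\nabla\eta\|^2+2\pi\!\iint\!\chi_{12}\,(\eta(x)-\eta(y))^2u(x)u(y)+\int\!F\cdot\nabla(\eta^2u).$$

Apply (b) on the left, and (a) with $|\nabla\eta|\lesssim1/r$ on the right. ∎

Let $\delta f=f(\cdot+a)-f$, where $a$ is any primitive lattice vector. For a Hilbert-space-valued sequence $f$ on the lattice, with $\ell^2$ norms taken over $B_r$,

$$|f(0)|\lesssim r^{-1}\|f\|+\|\delta f\|,\qquad |f(0)|\lesssim r^{-3/2}\big(\|f\|+r\|\delta f\|+r^2\|\delta\delta f\|\big). \tag{13}$$

To see this, cut $f$ off at scale $r$ and apply Cauchy–Schwarz to its Fourier integral. The two bounds use $\int_{\rm BZ}|k|^{-2}<\infty$ and $\int(1+r^2k^2)^{-2}d^3k\lesssim r^{-3}$. We apply (13) to the restrictions of a gradient to the unit cells.

**Lemma 2.** *If $\nabla u\in L^2$ and $\operatorname{div}\mathcal D_0[u]=\operatorname{div}F$ in $B_r$, with $r$ a power of 2, then*

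$$\|\nabla u\|_1\lesssim r^{-3/2}\|\nabla u\|_r+\sum_{t=1,2,4,\dots,r}t^{-3/2}\|F\|_t+r^{-7}\|\nabla u\|.$$

*Proof.* Suppose first that $F=0$; we may take $r$ large. By periodicity, $\delta u$ and $\delta\delta u$ solve the same equation in slightly smaller balls. Put $N=\|\nabla u\|_r+r^{-6}\|\nabla u\|$. Lemma 1 and (9) give $\|\nabla\delta u\|_{r/8}\lesssim N/r$, and then $\|\nabla\delta\delta u\|_{r/64}\lesssim N/r^2$. The second bound in (13) proves the claim.

In general, split $F$ into pieces $F_t$ supported in $B_t\setminus B_{t/2}$, with $F_1$ supported in $B_1$. Solve $\operatorname{div}\mathcal D_0[u_t]=\operatorname{div}F_t$ in $\dot H^1$, so that $\|\nabla u_t\|\le\|F_t\|$. For $t>1$, $u_t$ has no source in $B_{t/2}$, whence $\|\nabla u_t\|_1\lesssim t^{-3/2}\|F_t\|$. Finally, apply the source-free case to $u-\sum u_t$. ∎

## IV. The ground state below the surface

Define $b=(1+d)^{-1}$ inside $\Omega_L$ and $b=(1+d)^{-4}$ outside. This weight varies slowly: $b(x)\le(1+|x-y|)^4b(y)$. Its powers can therefore be moved through a convolution with $\nu$.

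**Proposition.** *Inside the cluster, $[\nabla(V-V_0)]\lesssim b$. Everywhere,*

$$|\chi(x,y)-\mathbf 1_{\Omega_L}(x)\chi_0(x,y)|\le b(x)\,\omega(x-y). \tag{14}$$

*Proof.* Put $D=V-V_0$. Both $D$ and $\Delta D$ are bounded, so $\nabla D$ is bounded. It suffices to treat points $x$ with $d=d(x)$ larger than a fixed constant.

For exterior points, we replace the crystal in Steps 1 and 2 by the vacuum, $V_0=m_0=0$. The vacuum is admissible because $\mu\le-g$. Sources that are exponentially small in $B_{d/2}(x)$ are divergences of exponentially small fields there, and are omitted.

*Step 1: the ground-state field is small.* By (10), $(\Delta+4\pi\chi_{12})D=0$ in $B_{d/2}$, where the kernel is that of the pair $V,V_0$. Since $D$ is bounded, Lemma 1 gives

$$\|\nabla D\|_{d/4}\lesssim d^{1/2}. \tag{15}$$

Now compare the cluster with its own translate. The function $\delta D=\delta V$ obeys the same type of equation, with the kernel of the pair $V(\cdot+a),V$. Lemma 1, (9) and (15) give $\|\nabla\delta D\|_{d/32}\lesssim d^{-1/2}$. By the first bound in (13), $\|\nabla D\|_1\lesssim d^{-1/2}$. Applying this at all neighbouring points yields

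$$[\nabla D](x)\lesssim d^{-1/2}. \tag{16}$$

*Step 2: the Fermi level lies in the correct local gap.* Suppose $H_0+\bar D_x$ had a spectral value $\lambda$ within $g/2$ of $\mu$. Cutting off a corresponding Bloch wave at radius $r$ gives a function $\psi$ with

$$\|(H-\lambda)\psi\|\le\big(C/r+C_r[\nabla D](x)\big)\|\psi\|.$$

Choosing first $r$ and then $d$ large makes the bracket smaller than $g/2$, contradicting (H2). Hence $V_0+\bar D_x$ is admissible. Let $\rho'$ be its periodic density.

Take a fixed smooth bump $\theta$ near $x$ whose lattice translates sum to 1. By (d), $\int\theta(\rho-\rho')=O([\nabla D](x))$. By Poisson's equation, $\int\theta(\rho-\rho_0)=\frac1{4\pi}\int\nabla\theta\cdot\nabla D$ obeys the same bound.

The numbers of electrons per cell in $\rho'$ and $\rho_0$ are integers, so they coincide. The same bands are therefore filled, and $V_0+\bar D_x$ has response kernel $\chi_0$. Property (d) gives

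$$|\chi-\chi_0|(x,y)\le[\nabla D](x)\,\omega(x-y). \tag{17}$$

Since $D$ is Lipschitz, (16) also gives $|D(x)-\bar D_x|\le g/4$ for large $d$. Thus $\mu-D(x)$ lies in the Fermi gap of $H_0$, at least $g/4$ from its edges.

Outside the cluster, this says $V\ge\mu+g/4$. The potential $\max(V,\mu+g/4)$ has no occupied states, and it equals $V$ beyond a fixed distance from the body. By (d), $|\chi(x,y)|\le e^{-cd(x)}\omega(x-y)$, which proves (14) outside.

*Step 3: the rate inside.* Let $\tilde D=\bar D_x+\eta(D-\bar D_x)$, where $0\le\eta\le1$, $\eta=1$ on $B_{d/4}$, and $\eta$ is supported in $B_{d/2}$. Consider

$$V_\tau=V_0+\bar D_x+\tau(\tilde D-\bar D_x),\qquad 0\le\tau\le1.$$

By Step 2, all values of $\mu-(V_\tau-V_0)$ lie in the Fermi gap of $H_0$, at least $g/4$ from its edges. By the min–max principle, each $V_\tau$ is admissible. Let $P^\tau$ be its polarization operator. Integrating in $\tau$ gives

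$$\rho-\rho_0=\operatorname{div}\int_0^1P^\tau[\tilde D]\,d\tau\quad\text{in }B_{d/8},$$

up to an exponentially small term. Hence $\operatorname{div}\mathcal D_0[\tilde D]=\operatorname{div}F$ there, with $F=4\pi\int_0^1(P_0-P^\tau)[\tilde D]\,d\tau$.

As in (17), property (d) gives $|F|\lesssim[\nabla\tilde D]\;\nu*|\nabla\tilde D|$. Lemma 2 and (15) then yield

$$\|\nabla D\|_1\lesssim d^{-1}+\ln d\,\sup_{B_{d/8}}[\nabla D]^2.$$

Inserting (16) gives $[\nabla D]\lesssim\ln d/d$. Inserting this improved bound gives $[\nabla D]\lesssim1/d$. With (17), the proposition follows. ∎

By (11) and the slow variation of $b$, Eq. (14) implies

$$P[u]=\mathbf 1_{\Omega_L}P_0[u]+O\big(b\;\nu*|\nabla u|\big). \tag{18}$$

## V. Role of the macroscopic field

### A. Size of the classical field near the surface

Let $\Phi(x)=L\varphi(x/L)$. Here $\varphi$ is either $\varphi_\beta$, or the solution in $\dot H^1$ of $-\operatorname{div}\sigma\nabla\varphi=f$, where $\|f\|=1$ and $f$ is supported in a fixed compact subset of $\Omega$.

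The field may diverge at edges and corners. Nevertheless, for $0<t\le L$,

$$\int_{d<t}|\nabla\Phi|^2\lesssim tL^2,\qquad\int_{\Omega_L\cap\{t<d<2t\}}|\nabla^2\Phi|^2\lesssim L^2/t. \tag{19}$$

The first bound is proved in Appendix B. The second follows from it by the interior estimate for constant-coefficient elliptic equations. For $t>L$, the first integral is $O(t^3)$.

Let $\zeta=\min(1,(d-1)_+)$ inside $\Omega_L$ and $\zeta=0$ outside. Define $S_\Phi=b|\nabla\Phi|+\zeta|\nabla^2\Phi|$. Summing (19) over dyadic layers gives

$$\|S_\Phi\|\lesssim L,\qquad\int\big(b^{-1}S_\Phi^2+b|\nabla\Phi|^2\big)\lesssim L^2\ln L. \tag{20}$$

### B. Restoring the local fields

Put $q=\zeta\nabla\Phi$ and $\tilde\Phi=\Phi+w_jq_j$, with summation over $j$. Then $|\nabla q|\lesssim S_\Phi$, and

$$\nabla\tilde\Phi=q_jE_j+(1-\zeta)\nabla\Phi+w_j\nabla q_j.$$

In particular, $|\nabla\tilde\Phi|\lesssim|\nabla\Phi|+S_\Phi$. Since $|\mathbf 1_{\Omega_L}-\zeta|\lesssim b$, Eq. (18) gives

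$$\mathcal D[\tilde\Phi]=(1-\zeta)\nabla\Phi+\zeta\,\mathcal A\nabla\tilde\Phi+O(\nu*S_\Phi).$$

We treat the three parts of $\nabla\tilde\Phi$ in turn. By (12), the first contributes $q_j\mathcal AE_j+O(\nu*S_\Phi)$. The second contributes $O(\nu*S_\Phi)$, because $\zeta(x)(1-\zeta(y))\lesssim(1+|x-y|)^4b(y)$. The third is itself $O(S_\Phi)$. Therefore

$$\mathcal D[\tilde\Phi]=\sigma\nabla\Phi+q_j(\mathcal AE_j-\epsilon e_j)+O(\nu*S_\Phi).$$

The field $\mathcal AE_j-\epsilon e_j$ is bounded, periodic, divergence-free and of zero mean. It is thus the curl of a bounded periodic field $N_j$. Since $q_j\operatorname{curl}N_j=\operatorname{curl}(q_jN_j)-\nabla q_j\times N_j$, we obtain

$$\operatorname{div}\mathcal D[\tilde\Phi]=\operatorname{div}\sigma\nabla\Phi+\operatorname{div}F_\Phi,\qquad|F_\Phi|\le\nu*S_\Phi. \tag{21}$$

### C. The mean-square error

Take $\varphi=\varphi_\beta$ and $u=W_\beta-\tilde\Phi\in\dot H^1$. By (21), $\operatorname{div}\mathcal D[u]=-\operatorname{div}F_\Phi$. Testing with $u$ and using (20) gives

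$$\|\nabla u\|\lesssim L. \tag{22}$$

For an ion lying where $\zeta=1$, Eqs. (4) and (5) give

$$Z_{s,\alpha\beta}-\big(Z^*_\kappa A(R_s/L)\big)_{\alpha\beta}=\int m_s\,\partial_\alpha u+O\Big(\sup_{\operatorname{supp}m_s}|\nabla^2\Phi|\Big). \tag{23}$$

The function $\nabla^2\Phi$ solves a constant-coefficient elliptic equation. Its supremum is therefore controlled by its $L^2$ norm on a slightly larger ball. Squaring (23), summing over $s$, and using (20) and (22) proves (8).

### D. The error on a single atom

Let $x\in LK$. Fix $\vartheta>0$ small enough that the balls $B_{4\vartheta L}(x)$, rescaled by $L$, stay in a compact subset of $\Omega$. On $B_{4\vartheta L}$ we have $S_\Phi\lesssim1/L$, so that

$$\|F_\Phi\|_t\lesssim t^{3/2}/L\qquad(1\le t\le\vartheta L). \tag{24}$$

We first improve (22) on this macroscopic ball. Let $f$ be supported in $B_{\vartheta L}$, with $\|f\|=L^{1/2}$. Define $W',\Phi'\in\dot H^1$ by

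$$-\operatorname{div}\mathcal D[W']=f=-\operatorname{div}\sigma\nabla\Phi'.$$

With this normalization, $\Phi'$ is of the second type in Section V A. The argument leading to (22) gives $\|\nabla(W'-\tilde\Phi')\|\lesssim L$. By symmetry of the form, $\int fu=-\int F_\Phi\cdot\nabla W'$. Hence, by (20),

$$\Big|\int fu\Big|\le\|F_\Phi\|\,\|\nabla(W'-\tilde\Phi')\|+\|b^{-1/2}F_\Phi\|\,\|b^{1/2}\nabla\tilde\Phi'\|\lesssim L^2\ln L.$$

It follows that $\|u\|_{\vartheta L}\lesssim L^{3/2}\ln L$. Lemma 1, with (9), (24) and $\|u\|_{L^6}\lesssim L$, then gives

$$\|\nabla u\|_{\vartheta L/4}\lesssim L^{1/2}\ln L. \tag{25}$$

We now descend to the atomic scale. By (18), in this ball

$$\operatorname{div}\mathcal D_0[u]=\operatorname{div}F',\qquad|F'|\lesssim|F_\Phi|+L^{-1}\nu*|\nabla u|.$$

Apply Lemma 2 with $r$ comparable to $\vartheta L/4$. Using only (22) and (24), it gives $\|\nabla u\|_1\lesssim1$.

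This bound holds about every point of $LK'$, for any compact $K'\subset\Omega$. Together with (24), it implies $\|F'\|_t\lesssim t^{3/2}/L$ for $1\le t\le r$. A second application of Lemma 2, now using (25), gives

$$\|\nabla u\|_1\lesssim\frac{\ln L}L.$$

Inserting this into (23) proves (7) and completes the proof of the theorem. ∎

## VI. Sensitivity of the charges to the shape

**The rate.** The power of $L$ in (7) cannot be improved. Translating a family of clusters by a lattice vector $a$ preserves (H1) and (H2), with a larger $M$, and leaves each polar tensor unchanged. The predicted value changes by $L^{-1}Z^*_\kappa(a\cdot\nabla)A+O(L^{-2})$. Wherever the leading term is nonzero, one of the two families has an error of order at least $1/L$.

**Ellipsoids.** Here $A=[1+n(\epsilon-1)]^{-1}$ is constant. The theorem then proves (1) atom by atom, with an error bound.

For the remaining cases we take $\epsilon$ and $Z^*_\kappa\ne0$ to be scalars, as for the cations of a cubic perovskite.

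**Other solid bodies.** Among simply connected Lipschitz bodies with connected boundary, only ellipsoids have a uniform interior field for every applied field [17]. In any other such body, including a cube, crystallographically equivalent atoms have different charges however large the cluster is.

**Mean charge.** Inside $\Omega$ we have $\nabla\varphi_\beta=[1+(\epsilon-1)\mathcal N]^{-1}e_\beta$, where $\mathcal N=\mathbf 1_\Omega\nabla\Delta^{-1}\operatorname{div}\mathbf 1_\Omega$. This operator satisfies $0\le\mathcal N\le1$ and $\sum_\beta\langle e_\beta,\mathcal Ne_\beta\rangle=|\Omega|$.

The volume average of $\frac13\operatorname{tr}A$ is therefore the average of $1/(1+(\epsilon-1)n)$ over a probability measure on $[0,1]$ with mean $1/3$. Convexity bounds it on both sides; these are the classical bounds on polarization tensors [18].

Let $\bar Z_\kappa$ be the limit of the mean of $\frac13\operatorname{tr}Z_s$ over the ions of sublattice $\kappa$ counted in (8). That equation turns the classical bounds into

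$$\frac3{\epsilon+2}\le\frac{\bar Z_\kappa}{Z^*_\kappa}\le\frac{2\epsilon+1}{3\epsilon}. \tag{26}$$

The lower value corresponds to the Szigeti charge and is attained by the sphere. The upper value is approached by a thin slab. The Szigeti charge, identified in Ref. [1] as the charge in a sphere, is thus the smallest mean charge in magnitude over all shapes.

**Cavities.** In an ellipsoid, every principal value lies between the Callen charge $Z^*/\epsilon$ and the Born charge $Z^*$. This fails for other shapes. In the shell $r_0<|y|<1$, write $\varphi_\beta=(a_1+a_2|y|^{-3})y_\beta$. The matching conditions give

$$a_1=\frac{3(2\epsilon+1)}Q,\qquad a_2=\frac{3(\epsilon-1)r_0^3}Q,\qquad Q=9\epsilon+2(\epsilon-1)^2(1-r_0^3).$$

The radial charge is $Z^*(a_1-2a_2|y|^{-3})$, which tends to $9Z^*/Q$ at the inner wall. Since $Q>9\epsilon$, a finite fraction of the atoms have a radial charge smaller in magnitude than the Callen charge.

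## VII. Conclusions

For a gapped cluster of any Lipschitz shape, two bulk tensors, $Z^*$ and $\epsilon$, determine the dynamical charge of every interior atom. The chemistry of the surface affects these charges only at order $\ln L/L$ or less. This extends the unified treatment of Ref. [1] beyond ellipsoids and replaces its macroscopic assumption by a derivation.

The result is proved for smeared ions in the Hartree approximation, and the uniform gap is a hypothesis. Section V uses only properties (a)–(c) of the cluster and bulk kernels, Eq. (14), and $\epsilon>1$. It would apply to any treatment of exchange and correlation whose irreducible response has these properties. We have not established them for the local density approximation. Nor have we addressed the chemical origin of the large values of $Z^*$ in ABO$_3$ compounds.

## Appendix A: Bounds on the potential

This preliminary bound uses a maximum-principle technique familiar from Thomas–Fermi–von Weizsäcker theory [19], and no novelty is claimed for it.

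Since $V\to0$ at infinity and finitely many states are occupied, $\mu\le-g$. Place the origin at the minimum $v<\mu$ of $V$. Green's formula reads

$$0\le\overline{V}\big|_{\partial B_r}-v=\int_{B_r}(m-\rho)\big(|y|^{-1}-r^{-1}\big)\,dy.$$

Taking $r\le2$ bounds both $\int_{B_1}(V-v)$ and $\int_{B_1}\rho$ in terms of $M$.

Fix an integer $n\ge\int_{B_1}\rho$ depending only on $M$, and orthonormal functions $f_1,\dots,f_n\in C_c^\infty(B_1)$. Then $\langle f_i,(H-v)f_i\rangle\le C$. The occupied projector $\gamma$ satisfies $H-v\ge(\mu-v)(1-\gamma)$. Consequently

$$n\Big(1-\frac C{\mu-v}\Big)\le\sum_i\langle f_i,\gamma f_i\rangle\le\frac n2,$$

so $\mu-v\le2C$. From $\gamma\le e^{\mu-H}$ and the heat kernel bound, $\rho\le C_1$.

The orbital equations give $\Delta\rho\ge2(V-\mu)\rho$. Hence $h=V+2\pi\rho$ obeys $\Delta h\ge4\pi\rho(V-\mu-1)$. With $t=\mu+1+2\pi C_1$, the function $(h-t)_+$ is therefore subharmonic.

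If $t<0$, this function equals $h-t$ far away. By neutrality its flux at infinity vanishes, so it is harmonic and equals the constant $-t>0$. But it vanishes at the origin, a contradiction.

Thus $t\ge0$, which bounds $\mu$ from below. The subharmonic function then vanishes at infinity, hence everywhere, and $V\le t$. So $V$ and $\mu$ are bounded in terms of $M$ alone.

## Appendix B: The field energy in a surface layer

Estimates of this kind are known, as is the energy comparison we use [20]. We work at unit scale. For a bounded set $X$, let

$$J(X)=\min_{\psi\in\dot H^1}\Big\{\|\nabla\psi\|^2+\int_X(\xi+\nabla\psi)\cdot(\epsilon-1)(\xi+\nabla\psi)-2\int f\psi\Big\},$$

and let $\varphi_X=\xi\cdot y+\psi$ at the minimum. The two cases of Section V A are $(\xi,f)=(e_\beta,0)$ and $\xi=0$.

For $X\subset X'$, expand the functional for $X$ about its minimizer. Since $\epsilon>1$,

$$J(X')-J(X)\ge\|\nabla(\varphi_{X'}-\varphi_X)\|^2+c\int_{X'\setminus X}|\nabla\varphi_{X'}|^2.$$

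The difference $J(X')-J(X)$ therefore controls the energy of *both* fields in $X'\setminus X$.

A Lipschitz boundary admits a smooth, uniformly transverse, outward vector field [21]. We take it compactly supported away from the support of $f$. For small $t$, its flow $T_\tau$ satisfies $T_{-Ct}\Omega\subset\Omega\subset T_{Ct}\Omega$, and $T_{Ct}\Omega\setminus T_{-Ct}\Omega$ covers the layer of thickness $t$.

Transporting trial functions by the flow gives $|J(T_\tau\Omega)-J(\Omega)|\lesssim|\tau|$. Applying the comparison to the two nested pairs shows that the energy of $\varphi_\Omega$ in the layer is $O(t)$. For larger $t\le1$, the global energy bound suffices. Rescaling gives the first inequality in (19).

## Appendix C: Clusters satisfying the hypotheses

Take a smooth, compactly supported well with exactly one negative level $-e_0$. Place copies on any subset $X$ of a lattice with large spacing, and call the resulting potential $V_X$.

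A partition of unity around the wells and the min–max principle give one level per well near $-e_0$, and no other spectrum below $-e_0/4$. This holds uniformly in finite $X$, and passes to the full lattice by strong resolvent convergence. Set $\mu=-e_0/2$. By (10), applied to $V_X$ and a single well, the density $\rho_X$ has a positive lower bound on the supports of the wells.

Under the dilation $V_X\to\lambda^2V_X(\lambda x)$, the density scales as $\lambda^3$ and $\Delta V_X$ as $\lambda^4$. For a fixed small $\lambda$, therefore,

$$m_X=\rho_X+\Delta V_X/4\pi\ge0.$$

With this ionic density, $V_X$ is a neutral solution of (2). The full lattice defines $m_0$, which a partition of unity divides into ions. The lattice points in $\Omega_L$ define the cluster. Then (H2) holds, and (H1) follows from (10) and (a). The example is artificial, but it shows that the theorem is not empty for any shape.
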